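\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vr}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\hG}{\widehat G}
\newcommand{\wto}{\rightharpoonup}

\title{On semi-classical ground states of a critical Maxwell--Dirac system:
the sharp frequency threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Maxwell--Dirac system in $\R^3$
\[
\left\{\begin{aligned}
&\alpha\cdot\big(i\vr\nabla+Q(x)\mathbf A\big)w-a\beta w-\omega w-Q(x)A_0w=P(x)g(|w|)w,\\
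&-\Delta A_k=4\pi Q(x)(\alpha_kw)\cdot\bar w,\qquad k=0,1,2,3,
\end{aligned}\right.
\]
with $|\omega|<a$ and a self-coupling of at most critical growth. Ding and Xu
proved existence, compactness, concentration and decay of ground states for
small $\vr$ in the subcritical case. We extend their theorem to critical growth
and find its exact range of validity. For the pure critical coupling $|w|w$ it
holds if and only if $\omega>-a/2$. For $\omega<-a/2$ there is no ground state.
At $\omega=-a/2$ the Maxwell field can restore existence, but the ground states
then blow up. The key step is a sharp inequality for the resolvent of the
massive Dirac operator, proved without any symmetry assumption.
\end{abstract}

\section{Introduction and main result}

Standing waves of a self-interacting spin $1/2$ field, coupled to the static
electromagnetic field that it generates, are described by the system
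\begin{equation}\label{MD}
\left\{\begin{aligned}
&\alpha\cdot\big(i\vr\nabla+Q(x)\mathbf A\big)w-a\beta w-\omega w-Q(x)A_0w=P(x)g(|w|)w,\\
&-\Delta A_k=4\pi Q(x)(\alpha_kw)\cdot\bar w,\qquad k=0,1,2,3 .
\end{aligned}\right.
\end{equation}
Here $w:\R^3\to\C^4$, $\mathbf A=(A_1,A_2,A_3)$, $\vr$ stands for Planck's
constant, $a>0$ is the mass and $\omega\in(-a,a)$ is the frequency. With the
Pauli matrices $\sigma_k$,
\[
\alpha_0=I,\qquad \beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix}\quad(k=1,2,3).
\]

Without self-coupling, solitary waves were found by Esteban, Georgiev and
S\'er\'e \cite{EGS} and by Abenda \cite{Ab}. The semi-classical limit of
\eqref{MD} was studied by Ding and Xu \cite{DX}, following Ding's work \cite{Di}
on a single Dirac equation. They took $P,Q$ Lipschitz and $g$ of class $C^1$,
with $g'>0$, the Ambrosetti--Rabinowitz condition, and the subcritical bound
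$g(s)\le C(1+s^{p-2})$, $p<3$. For every $\omega\in(-a,a)$ they obtained least
energy solutions which concentrate at the maxima of $P$. We ask how far this
theorem extends.

Put $G(s)=\int_0^sg(t)t\,dt$ and $\hG(s)=\frac12g(s)s^2-G(s)$. Our hypotheses are:
\begin{itemize}
\item[$(g_1)$] \emph{$g\in C([0,\infty))$ is nondecreasing, $g(0)=0$, and
$b:=\lim_{s\to\infty}g(s)/s\in[0,\infty)$ exists;}
\item[$(g_2)$] \emph{for some $c_0>0$, $\hG(s)\ge c_0s^3$ if $s\le1$, and
$\hG(s)\ge c_0\big(s^2+(g(s)s)^{3/2}\big)$ if $s\ge1$;}
\item[$(Q_0)$] \emph{$Q\in L^\infty(\R^3)$ and $Q\ge0$;}
\item[$(P_0)$] \emph{$P\in C(\R^3)$, $\inf P>0$, and
$P_\infty:=\limsup_{|x|\to\infty}P(x)<m:=\max P$.}
\end{itemize}
They follow from those of \cite{DX}, with $b=0$. They also admit $g(s)=s$,
$g(s)=bs+\lambda s^{p-2}$ with $\lambda>0$, $2<p<3$, and $g(s)=\log(1+s)$. Set
\[
\mathscr P=\{x:P(x)=m\},\qquad \ell=\liminf_{s\to\infty}\big(g(s)-bs\big).
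\]
If $b=0$ then $\ell=+\infty$, because $(g_2)$ forces $g(s)\to\infty$.

Solutions are understood to have $w\in H^{1/2}$ and $A_k\in\mathcal D^{1,2}$.
After rescaling they are the critical points of a strongly indefinite
functional $\Phi_\vr$, whose linking level we call $c_\vr$; see \eqref{Phi} and
\eqref{levels}. A \emph{ground state} is a solution which has least energy among
all nontrivial solutions and whose energy is at most $c_\vr$. The construction
of \cite{DX} likewise produces its solutions at the linking level. We use the
same word for the limit equation
\begin{equation}\label{limit}
i\alpha\cdot\nabla u-a\beta u-\omega u=m\,g(|u|)u .
\end{equation}

\begin{Thm}\label{T1}
Let $\omega\in(-a,a)$, let $(g_1)$, $(g_2)$, $(Q_0)$, $(P_0)$ hold, and suppose that
\begin{equation}\label{cond}
\omega+m\ell>-\frac a2 .
\end{equation}
\begin{itemize}
\item[$(i)$] For all small $\vr$, \eqref{MD} has a ground state, and every
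ground state lies in $W^{1,q}$ for all $q\in[2,\infty)$.
\item[$(ii)$] For all small $\vr$, the set of ground states is compact in each
of these spaces.
\item[$(iii)$] Let $\vr_n\to0$, let $w_n$ be corresponding ground states, and
let $x_n$ be a maximum point of $|w_n|$. Then
$\operatorname{dist}(x_n,\mathscr P)\to0$. Along a subsequence,
$w_n(\vr_nx+x_n)$ converges, uniformly and in each $W^{1,q}$, to a ground state
of \eqref{limit}.
\item[$(iv)$] For each $0<\theta<\sqrt{a^2-\omega^2}$ there is $C$ such that, for
all small $\vr$, every ground state $w_\vr$ and every maximum point $x_\vr$ of
$|w_\vr|$ satisfy $|w_\vr(x)|\le C\exp(-\theta|x-x_\vr|/\vr)$.
\end{itemize}
\end{Thm}

Condition \eqref{cond} is automatic in the subcritical case, and for
$g(s)=bs+\lambda s^{p-2}$ with any $b,\lambda>0$. The rate obtained in \cite{DX}
for $(iv)$ is $\frac12\sqrt{a^2-\omega^2}$. If $P$, $Q$ and $z\mapsto g(|z|)z$ are
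locally H\"older continuous, Schauder estimates make the ground states $C^1$.
Our second result says that \eqref{cond} is sharp.

\begin{Thm}\label{T2}
Let $\omega\in(-a,a)$ and let $(g_1)$, $(g_2)$, $(Q_0)$, $(P_0)$ hold.
\begin{itemize}
\item[$(a)$] Suppose that $\ell<\infty$, that $g(s)\le bs+\ell$ for all $s$, and
that $\omega+m\ell<-a/2$. Then for all small $\vr$ every nontrivial solution of
\eqref{MD} has energy larger than $c_\vr$. Thus there is no ground state.
\item[$(b)$] Let $g(s)=s$ and $\omega=-a/2$. Then \eqref{limit} has no ground
state, and neither has \eqref{MD} if $Q\equiv0$. If, at some point of
$\mathscr P$, $P$ is differentiable and $Q$ is continuous and positive, then
\eqref{MD} has ground states for all small $\vr$. Whenever ground states $w_n$
exist along a sequence $\vr_n\to0$, they satisfy $|w_n|_\infty\to\infty$.
\end{itemize}
\end{Thm}

Together with Remark \ref{super}, this settles the case of powers. \emph{For
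$g(s)=s^{p-2}$, $p>2$, the conclusions $(i)$--$(iv)$ hold if and only if $p<3$,
or $p=3$ and $\omega>-a/2$.} Theorem \ref{T2} concerns ground states. We do not
know whether solutions above the linking level exist when $g(s)=s$ and
$\omega\le-a/2$.

The threshold comes from the following inequality. Write
$H_0=i\alpha\cdot\nabla-a\beta$ and $S_*=(27\pi^2/4)^{1/3}$.

\begin{Thm}\label{T3}
Let $\omega\in(-a,a)$. The inequality
\begin{equation}\label{sharp}
\int(H_0-\omega)^{-1}f\cdot\bar f\,dx\le S_*^{-1}|f|_{3/2}^2
\qquad\text{for all }f\in L^{3/2}(\R^3,\C^4)
\end{equation}
holds if and only if $\omega\le-a/2$. In this range the constant is optimal and
the inequality is strict for $f\neq0$.
\end{Thm}

Critical growth has been studied before, for the Maxwell--Dirac system in
\cite{DWX} and for a single Dirac equation in \cite{DR,DLW,BX2}. In the
semi-classical results known to us, the term $|w|w$ is accompanied by a
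subcritical term which pushes the energy below a compactness level. For
instance, \cite{BX2} requires $g(s)\ge bs+\lambda s^{p-2}$ with $b$ below a bound
depending on $\lambda$. Pure critical couplings were treated in the plane by
shooting \cite{Bo}, and on compact spin manifolds in \cite{Is,BX1}. We are not
aware of an earlier appearance of the threshold $-a/2$. It plays the role of the
threshold $\lambda_1/4$ of Brezis and Nirenberg \cite{BN} in the
three-dimensional ball. Their non-existence proof uses radial symmetry, whereas
the symmetry of Dirac ground states is left open in \cite{DGPV}.

We therefore argue without symmetry. The starting point is the method of Hijazi
\cite{Hi} and of Frank and Loss \cite{FL}, which gives the constant $S_*$ in the
massless case by means of the twistor operator and the Sobolev inequality.
Weighted identities of this kind for a pair of spinors were recently used by Seo
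\cite{Se}, also in the massless case. To handle the mass we give the two halves
of the spinor different weights, one of which solves an ordinary differential
equation. We also use the Pohozaev identity, and we replace Sobolev's inequality
by that of Del Pino and Dolbeault \cite{DD}. For the existence part we test a
dual functional, as in \cite{Is}, on one of the bubbles classified in
\cite{BMW}. The cut-off of \cite{DX} is not needed, since we freeze the Maxwell
potential and treat it as a small bounded matrix.

\section{The variational framework}

\subsection{The functional setting and notations}

After a translation we may assume $0\in\mathscr P$. We write $|\cdot|_q$ for the
$L^q$ norm and $(u,v)=\Re\int u\cdot\bar v$. Let $E=H^{1/2}(\R^3,\C^4)$. It embeds
into $L^q$ for $2\le q\le3$, and compactly into $L^q_{loc}$ for $q<3$. Put
\[
D=i\alpha\cdot\nabla,\quad L=H_0-\omega,\quad \kappa=\sqrt{a^2-\omega^2},\quad
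R=L^{-1}=(H_0+\omega)(-\Delta+\kappa^2)^{-1}.
\]
The operator $R$ is bounded from $E^*$ to $E$, and from $L^s$ to $W^{1,s}$ for
$1<s<\infty$ by Mikhlin's theorem. Its kernel is bounded by
$\mathcal K(x)=C(|x|^{-1}+|x|^{-2})\exp(-\kappa|x|)$.

Let $E=E^+\oplus E^-$ be the splitting into the positive and negative spectral
subspaces of $H_0$. It does not depend on $\omega$. With $\|u\|^2=(|L|u,u)$ and
$d=a-|\omega|$ we have
\[
(Lu,u)=\|u^+\|^2-\|u^-\|^2,\qquad d|u|_2^2\le\|u\|^2 .
\]
For $e\in E\setminus E^-$ let $E_e=E^-\oplus[0,\infty)e$.

Set $u(x)=w(\vr x)$, $P_\vr(x)=P(\vr x)$, $Q_\vr(x)=Q(\vr x)$ and
$J_k=(\alpha_ku)\cdot\bar u$. Solving the Poisson equations, we write \eqref{MD} as
\[
Lu-B_\vr(u)u=P_\vr g(|u|)u,\qquad
B_\vr(u)=\vr^2Q_\vr\Big(\frac1{|x|}*(Q_\vr J_0)-\sum_{k=1}^3\alpha_k\frac1{|x|}*(Q_\vr J_k)\Big).
\]
This is the Euler--Lagrange equation of
\begin{equation}\label{Phi}
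\Phi_\vr(u)=\frac12(Lu,u)-\Gamma_\vr(u)-\int P_\vr G(|u|),
\end{equation}
where
\[
\Gamma_\vr(u)=\frac{\vr^2}4\iint\frac{Q_\vr(x)Q_\vr(y)}{|x-y|}
\Big(J_0(x)J_0(y)-\sum_{k=1}^3J_k(x)J_k(y)\Big)dx\,dy .
\]
Note that
\begin{equation}\label{energy}
\Phi_\vr(u)-\tfrac12\Phi_\vr'(u)u=\Gamma_\vr(u)+\int P_\vr\hG(|u|).
\end{equation}

Call a pair $(B,W)$ of measurable functions \emph{admissible} if $B$ is a
Hermitian matrix with $|B|_\infty\le d/2$ and $\inf P\le W\le m$. For such a pair put
\[
I_{B,W}(z)=\frac12\big((L-B)z,z\big)-\int WG(|z|).
\]
At a critical point, $I_{B,W}(z)=\int W\hG(|z|)$. The functional of
\eqref{limit} is $\mathscr T_m=I_{0,m}$. The levels that we need are
\begin{equation}\label{levels}
c_\vr=\inf_{e\in E^+\setminus\{0\}}\sup_{E_e}\Phi_\vr,\qquad
\gamma_m=\inf_{e\in E^+\setminus\{0\}}\sup_{E_e}\mathscr T_m,\qquad
c^*_\mu=\frac{S_*^3}{6\mu^2b^2},\qquad c^*=c^*_m,
\end{equation}
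with $c^*_\mu=\infty$ if $b=0$.

\subsection{Technical results}

By $(g_1)$, $g(s)\le\eta+C_\eta s$ for each $\eta>0$. By $(g_2)$,
$(G/s^2)'=2\hG/s^3\ge2c_0/s$ for $s\ge1$, so $G(s)/s^2\to\infty$. The inequality
$P_\infty<m$ is not used in this subsection, so $P$ may be constant here.

\begin{Lem}\label{Gamma}
$\Gamma_\vr$ is nonnegative, weakly sequentially lower semicontinuous and of
class $C^1$. Its derivative $\Gamma_\vr'(u)=B_\vr(u)u$ is weakly sequentially
continuous, and
\[
|B_\vr(u)|_\infty\le C\vr^2\|u\|^2,\qquad
|\Gamma_\vr'(u)z|\le C\vr^2\big||u|^2\big|_{6/5}\big||u||z|\big|_{6/5}.
\]
\end{Lem}

\begin{proof}
For a unit vector $n$ the matrix $\alpha\cdot n$ is unitary, so
$|(J_1,J_2,J_3)|\le J_0$. Hence, as in \cite{EGS,DX}, the integrand of
$\Gamma_\vr$ is nonnegative, and Fatou's lemma gives lower semicontinuity. The
first bound is Kato's inequality
$\int|u(y)|^2|x-y|^{-1}dy\le\frac\pi2(\sqrt{-\Delta}\,u,u)$. The second bound and
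the smoothness follow from the Hardy--Littlewood--Sobolev inequality. If
$u_n\wto u$, then $J_k(u_n)\wto J_k(u)$ in $L^{6/5}$, so the potentials converge
weakly in $L^6$. Also $|u_n-u||z|\to0$ in $L^{6/5}$ for $z\in C_c^\infty$. This
gives the weak continuity.
\end{proof}

A $(C)_c$-sequence for $\Phi$ is one with $\Phi(u_n)\to c$ and
$(1+\|u_n\|)\Phi'(u_n)\to0$. We use the following linking theorem
\cite[Theorem 2.1]{LS}; see also \cite{KS}. \emph{Let
$\Phi(u)=\frac12(\|u^+\|^2-\|u^-\|^2)-\Psi(u)$, where $\Psi\in C^1$ is bounded
below and weakly sequentially lower semicontinuous, and $\Psi'$ is weakly
sequentially continuous. Let $r'>r>0$ and $M=\{u\in E_e:\|u\|\le r'\}$. If
$\Phi\ge\tau>0$ on $\{u\in E^+:\|u\|=r\}$ and $\Phi\le0$ on $\partial M$, then
$\Phi$ has a $(C)_c$-sequence with $\tau\le c\le\sup_M\Phi$.}

\begin{Lem}\label{link}
Let $e\in E^+\setminus\{0\}$. Then:
\begin{itemize}
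\item[$(1)$] $\Phi_\vr$ has a $(C)_c$-sequence with $0<c\le\sup_{E_e}\Phi_\vr$;
\item[$(2)$] $\sup_{E_e}\mathscr T_m$ is positive and attained;
\item[$(3)$] $\limsup_{\vr\to0}c_\vr\le\gamma_m$.
\end{itemize}
\end{Lem}

\begin{proof}
On $E^+$ near $0$ we have $\Phi_\vr(u)=\frac12\|u\|^2+o(\|u\|^2)$, and on $E^-$ we
have $\Phi_\vr\le0$. The same holds for $\mathscr T_m$. Both functionals are
bounded above by $I=I_{0,\inf P}$.

We claim that $I<0$ on $E_e$ outside a ball. Otherwise there are $u_n\in E_e$
with $\|u_n\|\to\infty$ and $I(u_n)\ge0$. Then $z_n=u_n/\|u_n\|$ satisfies
$\|z_n^+\|^2\ge\frac12$. Since $z_n^+\in\R e$, a subsequence has a nonzero weak
limit. By Fatou's lemma $\|u_n\|^{-2}\int G(|u_n|)\to\infty$, a contradiction.

Now (1) follows from the linking theorem, and (2) from the weak upper
semicontinuity of $\mathscr T_m$ on $E_e$. For (3), let $\vr_n\to0$ and let
$z_n\in E_e$ maximize $\Phi_{\vr_n}$ up to $1/n$. They are bounded, so we may
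assume $z_n\wto z\in E_e$ and $z_n^+\to z^+$. Since $P_{\vr_n}\to m$ pointwise,
Fatou's lemma gives
$\limsup\Phi_{\vr_n}(z_n)\le\mathscr T_m(z)\le\sup_{E_e}\mathscr T_m$.
\end{proof}

The next lemma is a form of an observation of Szulkin and Weth \cite{SW}.

\begin{Lem}\label{half}
Let $(B,W)$ be admissible and let $u\ne0$ be a critical point of $I=I_{B,W}$.
Then $u\notin E^-$ and $I(u)=\max_{E_u}I$. If $B=0$ then $I(u)\ge\gamma_m$, with
strict inequality if $\operatorname{ess\,sup}W<m$.
\end{Lem}

\begin{proof}
Put $V=Wg(|u|)\ge0$ and $L'=L-B-V$. Then $L'u=0$ and
$(L'v,v)\le-\frac12\|v\|^2$ for $v\in E^-$, so $u\notin E^-$. Since
$s\mapsto G(\sqrt s)$ is convex,
$WG(|z|)\ge WG(|u|)+\frac12V(|z|^2-|u|^2)$. For $z=tu+v$ with $v\in E^-$ we get
\[
I(z)-I(u)\le\tfrac12(L'z,z)-\tfrac12(L'u,u)=\tfrac12(L'v,v)\le0 .
\]
If $B=0$, take for $z\ne0$ a maximizer of $\mathscr T_m$ on $E_u$. Then
$I(u)\ge I(z)\ge\gamma_m+\int(m-W)G(|z|)$.
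\end{proof}

\begin{Lem}\label{bound}
$(1)$ For each $\lambda>0$ there is $\Lambda$ such that, for all small $\vr$, the
conditions $\Phi_\vr(u)\le\lambda$ and $(1+\|u\|)\|\Phi'_\vr(u)\|\le1$ imply
$\|u\|\le\Lambda$.

$(2)$ There is $r_0>0$ such that $\|u\|\ge r_0$ for every nonzero critical point
of $I_{B,W}$ with $(B,W)$ admissible.
\end{Lem}

\begin{proof}
Put $z=u^+-u^-$, so that $\|z\|=\|u\|$ and $(Lu,z)=\|u\|^2$.

(1) By \eqref{energy}, $\int\hG(|u|)\le C$. Choose $r_1>0$ with $mg(r_1)\le d/4$.
For $s\ge r_1$ we have $(g(s)s)^{3/2}\le C\hG(s)$, so
\[
\int P_\vr g(|u|)|u||z|\le\tfrac14\|u\|^2+C|z|_3 .
\]
Write $u=u_1+u_2$ with $u_1=u1_{\{|u|\le1\}}$. By $(g_2)$, $|u_1|_3+|u_2|_2\le C$.
Hence, for any $v\in E$,
\[
\big||u||v|\big|_{6/5}\le|u_1|_3|v|_2+|u_2|_2|v|_3\le C\|v\| .
\]
By Lemma \ref{Gamma}, $|\Gamma_\vr'(u)z|\le C\vr^2\|u\|^2$. Testing $\Phi_\vr'(u)$
with $z$ gives $\|u\|^2\le1+(\frac14+C\vr^2)\|u\|^2+C\|u\|$.

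(2) Testing with $z$ gives $\|u\|^2\le\frac12\|u\|^2+\frac14\|u\|^2+C\|u\|^3$.
\end{proof}

We next recall the sharp massless bound \cite[Section 1]{FL}, which goes back to
\cite{Hi}: \emph{if $V\in L^3(\R^3)$ is real and $0\ne\psi\in L^3(\R^3,\C^2)$ solves
$-i\sigma\cdot\nabla\psi=V\psi$, then $|V|_3\ge S_*$.} Taking the sum and the
difference of the upper and lower components, we get the same for the equation
$D\psi=V\psi$. Its dual form is
\begin{equation}\label{massless}
(D^{-1}f,f)\le S_*^{-1}|f|_{3/2}^2\qquad(f\in L^{3/2}).
\end{equation}
Indeed, let $f\in C_c^\infty$ with $(D^{-1}f,f)>0$, and put $V=|f|^{1/2}$. The
operator $V^{1/2}D^{-1}V^{1/2}$ is compact and self-adjoint on $L^2$. If $\mu>0$ is
its largest eigenvalue and $\phi$ an eigenfunction, then
$\psi=D^{-1}V^{1/2}\phi\in L^3$ solves $D\psi=\mu^{-1}V\psi$. So
$\mu\le|V|_3/S_*$. Testing with $V^{-1/2}f$ gives \eqref{massless} for such $f$,
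and the general case follows by density.

We also need the Fourier multipliers
\[
R_\delta=\big(D-\delta(a\beta+\omega)\big)^{-1}
=\frac{D+\delta(\omega-a\beta)}{|\xi|^2+\delta^2\kappa^2},\qquad R_1=R .
\]
From this formula, for $\xi\ne0$,
\begin{equation}\label{symbol}
|R_\delta|\le\frac C{|\xi|},\qquad|R_\delta-D^{-1}|\le\frac{C\delta}{|\xi|^2},\qquad
\lim_{\delta\to0}\frac{R_\delta-D^{-1}}\delta=\frac{\omega-a\beta}{|\xi|^2}.
\end{equation}

\begin{Lem}\label{profile}
Let $u_n$ be bounded in $E$ with $\liminf\|u_n\|>0$. Let $(B_n,W_n)$ be admissible
with $W_n\le\mu$. Assume that either $|B_n|_\infty\to0$, or $B_n=B_\vr(u_n)$ for a
fixed $\vr$. Suppose that
\[
I'_{B_n,W_n}(u_n)\to0,\qquad\limsup\int W_n\hG(|u_n|)\le c<c^*_\mu .
\]
Then, along a subsequence, there are $y_n\in\R^3$ such that
$u_n(\cdot+y_n)\wto v\ne0$ in $E$ and $(B_n,W_n)(\cdot+y_n)\to(B,W)$ weakly$^*$ in
$L^\infty$. Moreover $I_{B,W}'(v)=0$ and $I_{B,W}(v)\le c$.
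\end{Lem}

\begin{proof}
\emph{Step 1.} Suppose that $\sup_y\int_{|x-y|<1}|u_n|^2\to0$. By Lions' lemma
\cite{Li}, $u_n\to0$ in $L^q$ for $2<q<3$. Then $B_nu_n\to0$ in $E^*$, by Lemma
\ref{Gamma}. For each $\eta>0$,
\[
|g(s)-bs|\,s\le\eta(s+s^2)+C_\eta s^{3/2}.
\]
Hence $u_n-Rf_n\to0$ in $E$, where $f_n=bW_n|u_n|u_n$. Likewise
$\int W_n\hG(|u_n|)=\frac16N_n+o(1)$, where $N_n=(f_n,u_n)$. We have
$|f_n|_{3/2}^{3/2}\le(b\mu)^{1/2}N_n$. Since $\liminf\|u_n\|>0$, it follows that
$b>0$ and $\liminf N_n>0$.

By \eqref{symbol}, $|((R-D^{-1})f_n,f_n)|\le C|f_n|_{6/5}^2\to0$. So
\eqref{massless} gives
\[
N_n=(Rf_n,f_n)+o(1)\le S_*^{-1}(b\mu)^{2/3}N_n^{4/3}+o(1).
\]
Therefore $\liminf N_n/6\ge c^*_\mu$, a contradiction.

\emph{Step 2.} Thus we can choose $y_n$ and a subsequence such that
$v_n=u_n(\cdot+y_n)\wto v\ne0$ and the translated coefficients converge
weakly$^*$. Since $v_n\to v$ and $g(|v_n|)v_n\to g(|v|)v$ in $L^1_{loc}$, the
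equation passes to the limit. For each $K$ the functions
$1_{\{|x|<K\}}\min\{\hG(|v_n|),K\}$ converge in $L^1$. Letting first $n$ and then
$K$ tend to infinity, we get $\int W\hG(|v|)\le c$.
\end{proof}

\begin{Lem}\label{reg}
For each $0<\theta<\kappa$ there is $\nu_\theta\in(0,d/2]$ with the following
property. Let $v_n$ be critical points of $I_{B_n,W_n}$, bounded in $E$, where
$(B_n,W_n)$ is admissible and $|B_n|_\infty\le\nu_\theta$. Assume that
$W_n\hG(|v_n|)$ converges in $L^1$. Then $v_n$ is bounded in $W^{1,q}$ for all
$q\in[2,\infty)$, and
\[
|v_n(x)|\le C\exp(-\theta|x|).
\]
If also $v_n\wto v$ and $B_n,W_n$ converge a.e., then $v_n\to v$ in each of these
spaces.
\end{Lem}

\begin{proof}
We begin with the argument of Brezis and Kato \cite{BK}. Put $V_n=W_ng(|v_n|)$ and
$V_n'=V_n1_{\{|v_n|>K\}}$. For $s\ge1$ we have $g(s)^3\le C\hG(s)$, and the
functions $\hG(|v_n|)$ are equi-integrable. So $|V_n'|_3\to0$ as $K\to\infty$,
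uniformly in $n$. Fix $K$ such that $z\mapsto R(V_n'z)$ has norm at most
$\frac12$ on both $L^3$ and $L^{12}$. In the identity
\[
v_n-R(V_n'v_n)=R\big((B_n+V_n-V_n')v_n\big)
\]
the right side is bounded in $W^{1,3}\subset L^3\cap L^{12}$. By the Neumann
series, $v_n$ is bounded in $L^{12}$. Since $|Lv_n|\le C(|v_n|+|v_n|^2)$, it is
bounded in $W^{1,6}\subset L^\infty$, and then in all $W^{1,q}$.

In particular the $v_n$ are uniformly H\"older continuous. As the functions
$\hG(|v_n|)$ are tight, $v_n(x)\to0$ as $|x|\to\infty$, uniformly in $n$. Let
$k=\int\mathcal K(x)\exp(\theta|x|)dx$ and $\nu_\theta=\min\{d/2,1/(4k)\}$. Outside
a fixed ball, $|B_n|+V_n\le1/(2k)$. The weight $\phi(x)=\min\{\exp(\theta|x|),M\}$
satisfies $\phi(x)\le\exp(\theta|x-y|)\phi(y)$. From
$|v_n|\le\mathcal K*((|B_n|+V_n)|v_n|)$ we therefore get
\[
|\phi v_n|_\infty\le\tfrac12|\phi v_n|_\infty+C,
\]
with $C$ independent of $n$ and $M$. Let $M\to\infty$. Under the last hypothesis,
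$Lv_n$ converges in $L^q$ by dominated convergence, so $v_n$ converges in $W^{1,q}$.
\end{proof}

\section{Preliminary results}

\subsection{The limit equation at the threshold}

The function
\[
U(x)=\frac{3\,(1-i\alpha\cdot x)\psi_0}{(1+|x|^2)^{3/2}},\qquad
|\psi_0|=1,\quad\beta\psi_0=-\psi_0,
\]
solves $DU=|U|U$. Pointwise we have $|U|=3(1+|x|^2)^{-1}$ and
$\beta U\cdot\bar U=9(|x|^2-1)(1+|x|^2)^{-3}$. Integration gives
\begin{equation}\label{bubble}
|U|_3=S_*,\qquad|U|_2^2=9\pi^2,\qquad(\beta U,U)=\tfrac12|U|_2^2 .
\end{equation}
The factor $\frac12$ is the origin of the threshold.

We use the case $p=2$, $d=3$ of \cite[Theorem 1]{DD}: \emph{for real
$\rho\in H^1(\R^3)$,
\begin{equation}\label{GN}
|\rho|_4^4\le\frac9{4S_*^2}\,|\nabla\rho|_2^2\,|\rho|_3^2,
\end{equation}
with equality only for multiples of the functions $(\lambda^2+|x-y|^2)^{-1}$.} The
constant is found by inserting $\rho=|U|$, for which $|\rho|_4^4=81\pi^2/8$ and
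$|\nabla\rho|_2^2=9\pi^2/2$.

\begin{Prop}\label{rigid}
If $u\in E\setminus\{0\}$ solves $H_0u+\frac a2u=|u|u$, then $|u|_3>S_*$.
\end{Prop}

\begin{proof}
The scaling $u\mapsto\lambda u(\lambda\,\cdot)$ preserves $|u|_3$, so we may take
$a=2$. By Lemma \ref{reg}, applied to a constant sequence, $u$ lies in all
$W^{1,q}$, $q\ge2$, and decays exponentially. Write $u=(\chi,\va)$ with
$\chi,\va$ valued in $\C^2$, and put $\rho=|u|$, $r=|\va|$, $s=|\chi|$. The
equation reads
\begin{equation}\label{system}
i\sigma\cdot\nabla\va=(\rho+1)\chi,\qquad i\sigma\cdot\nabla\chi=(\rho-3)\va .
\end{equation}
We shall prove that
\begin{equation}\label{goal}
\int|\nabla\rho|^2\le\frac49\int\rho^4 .
\end{equation}
Since $\rho$ decays exponentially, \eqref{GN} is strict for $\rho$. So
\eqref{goal} implies $|\rho|_3>S_*$.

\emph{Step 1: the Pohozaev identity.} We have $D(x_ju)\in L^2$, so
$x\cdot\nabla u\in L^2$. Hence the energy of $\lambda u(\lambda\,\cdot)$ is
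differentiable at $\lambda=1$, with derivative zero. The terms $(Du,u)$ and
$|u|_3^3$ are invariant under this scaling, while $((1-2\beta)u,u)$ is multiplied
by $\lambda^{-1}$. Therefore
\begin{equation}\label{poh}
\int(3r^2-s^2)=0 .
\end{equation}

\emph{Step 2: the twistor operator.} Let $\langle\cdot,\cdot\rangle$ be the real
scalar product of $\C^2$, and put
$T_j\va=\partial_j\va-\frac13\sigma_j\,\sigma\cdot\nabla\va$. Then
\[
\sum_j\sigma_jT_j\va=0,\qquad
|T\va|^2:=\sum_j|T_j\va|^2=|\nabla\va|^2-\tfrac13|\sigma\cdot\nabla\va|^2 .
\]
The first relation gives $|T_1\va|^2\le2(|T_2\va|^2+|T_3\va|^2)$, that is,
$|T_1\va|^2\le\frac23|T\va|^2$. The same holds in any orthonormal frame. Define
real vector fields $X,Y,N$ by
\[
rX_j=\langle T_j\va,\va\rangle,\qquad sY_j=\langle T_j\chi,\chi\rangle,\qquad
rN_j=\langle i\sigma_j\chi,\va\rangle,
\]
each being zero where the factor in front of it vanishes. Then
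\begin{equation}\label{kato}
\tfrac32|X|^2\le|T\va|^2,\qquad\tfrac32|Y|^2\le|T\chi|^2,\qquad|N|\le s .
\end{equation}
By \eqref{system},
$\langle\sigma_j\,\sigma\cdot\nabla\va,\va\rangle=-(\rho+1)rN_j$ and
$\langle\sigma_j\,\sigma\cdot\nabla\chi,\chi\rangle=(\rho-3)rN_j$. Put
\[
Z=X+\tfrac23(\rho+1)N,\qquad X'=X-\tfrac43N=Z-\tfrac23(\rho+3)N .
\]
We obtain
\begin{equation}\label{grad}
\rho\nabla\rho=rX'+sY,\qquad
\langle\partial_j\va-\sigma_j\,\sigma\cdot\nabla\va,\va\rangle=rZ_j .
\end{equation}

\emph{Step 3: two integral identities.} From $H_0u=(\rho-1)u$ and
$H_0^2=-\Delta+4$ we get $\int|\nabla u|^2=\int(\rho+1)(\rho-3)\rho^2$. Since
$\rho^2=r^2+s^2$,
\[
(\rho+1)(\rho-3)\rho^2-\tfrac13(\rho+1)^2s^2-\tfrac13(\rho-3)^2r^2
=\tfrac23\rho^4-\tfrac83(\rho+2)s^2-2(3r^2-s^2).
\]
With \eqref{system} and \eqref{poh} this yields
\begin{equation}\label{idA}
\int\Big(|T\va|^2+|T\chi|^2+\tfrac83(\rho+2)s^2\Big)=\frac23\int\rho^4 .
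\end{equation}
Next, because $(\sigma\cdot\nabla)^2=\Delta$,
\[
\sum_j\partial_j\langle\partial_j\va-\sigma_j\,\sigma\cdot\nabla\va,\va\rangle
=|\nabla\va|^2-|\sigma\cdot\nabla\va|^2 .
\]
This holds for smooth $\va$, and by density it holds for $\va\in H^1$ when tested
against bounded functions with gradient in $L^3$. We test it against
\[
h=h(\rho)=\frac{3(\rho+6)}{(\rho+3)^2},\qquad\text{for which}\quad
h'=-\frac{3(\rho+9)}{(\rho+3)^3}.
\]
By \eqref{grad} the result is
\begin{equation}\label{idB}
\int\Big(h|T\va|^2-\tfrac23(\rho+1)^2hs^2+h'\,r\nabla\rho\cdot Z\Big)=0 .
\end{equation}
Direct computation shows that, for $\rho\ge0$,
\begin{equation}\label{weight}
2(\rho+1)h+\tfrac23\rho(\rho+3)h'=4,\qquad\rho|h'|\le h\le2,\qquad(\rho+1)h\le4 .
\end{equation}
Adding \eqref{idA} and \eqref{idB} and using \eqref{kato}, we find
$\frac23\int\rho^4\ge\int\mathcal E$, where
\[
\mathcal E=\tfrac32(|X|^2+|Y|^2)+\tfrac32h|X|^2+h'\,r\nabla\rho\cdot Z+\Theta s^2,
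\qquad\Theta=\tfrac83(\rho+2)-\tfrac23(\rho+1)^2h .
\]
By the last inequality in \eqref{weight}, $\Theta\ge0$.

\emph{Step 4: a pointwise inequality.} We show that
$\mathcal E\ge\frac32|\nabla\rho|^2$ a.e., which gives \eqref{goal}. Both sides
vanish a.e.\ on $\{\rho=0\}$. Where $\rho>0$, put $\zeta=(rY-sX')/\rho$. By
\eqref{grad},
\[
|X'|^2+|Y|^2=|\nabla\rho|^2+|\zeta|^2,\qquad r\nabla\rho=\rho X'+s\zeta .
\]
It follows that
\begin{align*}
\tfrac32(|X|^2+|Y|^2)&=\tfrac32|\nabla\rho|^2+\tfrac32|\zeta|^2+4Z\cdot N-\tfrac83(\rho+2)|N|^2,\\
\tfrac32|X|^2&=\tfrac32|Z|^2-2(\rho+1)Z\cdot N+\tfrac23(\rho+1)^2|N|^2,\\
r\nabla\rho\cdot Z&=\rho|Z|^2-\tfrac23\rho(\rho+3)Z\cdot N+s\,\zeta\cdot Z .
\end{align*}
Multiply these lines by $1$, $h$ and $h'$ and add. The terms in $Z\cdot N$ cancel
by the differential equation in \eqref{weight}. What remains is
\[
\mathcal E-\tfrac32|\nabla\rho|^2=\tfrac32|\zeta|^2+\big(\tfrac32h+\rho h'\big)|Z|^2
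+h's\,\zeta\cdot Z+\Theta\,(s^2-|N|^2).
\]
The last term is nonnegative. Since $s|h'|\le\rho|h'|\le h\le2$, the other three
add up to at least
\[
\tfrac32|\zeta|^2+\tfrac12h|Z|^2-h|\zeta||Z|\ge\tfrac12(3-h)|\zeta|^2\ge0 .\qedhere
\]
\end{proof}

\subsection{Auxiliary estimates by duality}

Let $G^*(\tau)=\sup_{s\ge0}(\tau s-G(s))$. Let $f\in L^{3/2}$ satisfy $(Rf,f)>0$,
so that $e=(Rf)^+\ne0$. For $u=te+v$ with $t\ge0$ and $v\in E^-$ we have
$u-tRf\in E^-$, and therefore
\[
\tfrac12(Lu,u)-t(f,u)=-\tfrac12\|u-tRf\|^2-\tfrac{t^2}2(Rf,f).
\]
By Young's inequality,
\begin{equation}\label{dual}
I_{0,W}(u)+\frac12\|u-tRf\|^2\le\int WG^*\Big(\frac{t|f|}W\Big)-\frac{t^2}2(Rf,f).
\end{equation}

We apply this to $f_\delta(x)=\delta^{-2}F(x/\delta)$, where $F=|U|U=DU$. We have
\[
(Rf_\delta)(x)=\delta^{-1}(R_\delta F)(x/\delta),\qquad
|f_\delta|_{3/2}=S_*^2,\qquad|f_\delta|_1=9\pi^2\delta .
\]
Since $U\in L^2$, we have $\widehat F/|\xi|\in L^2$. So \eqref{symbol} and
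dominated convergence show that $R_\delta F\to U$ in $L^2$. Using also
$D\beta=-\beta D$ and \eqref{bubble}, they show that
\begin{equation}\label{expand}
(Rf_\delta,f_\delta)=S_*^3+\delta\big((\omega+a\beta)U,U\big)+o(\delta)
=S_*^3+9\pi^2\Big(\omega+\frac a2\Big)\delta+o(\delta).
\end{equation}

\begin{Lem}\label{level}
Let $\ell>-\infty$.
\begin{itemize}
\item[$(1)$] $\gamma_m\le c^*$, and $c_\vr\le c^*$ for all $\vr>0$.
\item[$(2)$] If \eqref{cond} holds, then $\gamma_m<c^*$.
\item[$(3)$] Let $g(s)=s$ and $\omega=-a/2$. If $P$ is differentiable at $0$ and
$Q$ is continuous and positive at $0$, then $c_\vr<c^*$ for all $\vr>0$.
\end{itemize}
\end{Lem}

\begin{proof}
There is nothing to prove if $b=0$, so let $b>0$. Fix real numbers
$\ell'<\ell''<\ell$. Then $G(s)\ge\frac b3s^3+\frac{\ell''}2s^2-C$ for all $s\geq0$.
Hence $G^*(\tau)\le\frac23b^{-1/2}\tau^{3/2}-\frac{\ell''}{2b}\tau+O(\tau^{1/2})$ as
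$\tau\to\infty$. On bounded sets $G^*(\tau)\le C\tau$, by convexity. Thus
\[
G^*(\tau)\le\tfrac23b^{-1/2}\tau^{3/2}-\frac{\ell'}{2b}\tau+C\min\{\tau,1\}\qquad(\tau\ge0).
\]
For $g(s)=s$ this also holds with $\ell'=0$. Since
$|f_\delta|\le9\delta^2|x|^{-4}$, we have
$\int\min\{|f_\delta|,1\}\le C\delta^{3/2}$.

Let $W=m$ or $W=P_\vr$, and put
\[
\eta_\delta=\int\Big(\sqrt{m/W(\delta x)}-1\Big)|U|^3dx\ge0 .
\]
Then $\eta_\delta\to0$. If $W$ is differentiable at its maximum point $0$, then
$\eta_\delta=o(\delta)$, because $|x||U|^3\in L^1$. For $f=f_\delta$ the right side
of \eqref{dual} is at most
\[
\phi_\delta(t)=\frac{2t^{3/2}}{3\sqrt{mb}}(S_*^3+\eta_\delta)-\frac{t^2}2(Rf_\delta,f_\delta)
-\frac{9\pi^2\ell'}{2b}\,\delta t+C(1+t)\delta^{3/2}.
\]
As $\delta\to0$, $\phi_\delta$ converges locally uniformly to a function whose
maximum is $c^*$, attained only at $t_0=1/(mb)$. Moreover
$\phi_\delta(t)\to-\infty$ as $t\to\infty$, uniformly for small $\delta$. So
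$\liminf\phi_\delta(t_\delta)\ge c^*$ forces $t_\delta\to t_0$. By \eqref{expand},
\begin{equation}\label{phimax}
\max_{t\ge0}\phi_\delta(t)\le c^*+C\eta_\delta
-\frac{9\pi^2\delta}{2m^2b^2}\Big(\omega+\frac a2+m\ell'\Big)+o(\delta).
\end{equation}
Since $\Phi_\vr\le I_{0,P_\vr}$, this proves (1). Taking $W=m$ and $\ell'$ with
$\omega+m\ell'>-a/2$ proves (2).

For (3), suppose that $c_\vr\ge c^*$. Choose $u_\delta=t_\delta(Rf_\delta)^++v_\delta$,
with $t_\delta\geq0$ and $v_\delta\in E^-$, such that
$\Phi_\vr(u_\delta)\ge c^*-\delta^2$. By \eqref{dual} and \eqref{phimax} with
$\ell'=0$, we get $t_\delta\to1/m$ and
\[
\Gamma_\vr(u_\delta)+\tfrac12\|u_\delta-t_\delta Rf_\delta\|^2=o(\delta).
\]
Thus $\delta u_\delta(\delta\,\cdot)-t_\delta R_\delta F\to0$ in $L^3$. Along a
sequence, $\delta u_\delta(\delta\,\cdot)\to U/m$ a.e. Rescaling and Fatou's lemma give
\[
\liminf\frac{\Gamma_\vr(u_\delta)}\delta\ge\frac{\vr^2Q(0)^2}{4m^4}
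\iint\frac{J_0(x)J_0(y)-\sum_{k=1}^3J_k(x)J_k(y)}{|x-y|}\,dx\,dy,
\]
where $J_k=(\alpha_kU)\cdot\bar U$. The integrand is nonnegative. It is positive
near the origin, since $J_1,J_2,J_3$ vanish there. This contradicts
$\Gamma_\vr(u_\delta)=o(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{expand}, the constant in \eqref{sharp} can never be lowered, and
\eqref{sharp} fails for $\omega>-a/2$.

Let $\omega=-a/2$. Apply Section 2 with $g(s)=s$, $P\equiv1$ and $Q\equiv0$. If
$\gamma_1<S_*^3/6$, then Lemmas \ref{link}, \ref{bound} and \ref{profile} give a
nontrivial solution of $Lv=|v|v$ with $|v|_3<S_*$. This contradicts Proposition
\ref{rigid}. Therefore
\begin{equation}\label{gamma1}
\inf_{e\in E^+\setminus\{0\}}\ \sup_{z\in E_e}
\Big(\frac12\big((H_0+\tfrac a2)z,z\big)-\frac13|z|_3^3\Big)\ge\frac{S_*^3}6 .
\end{equation}
If $(Rf,f)>0$, then \eqref{dual} yields
\[
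\frac{S_*^3}6\le\max_{t\ge0}\Big(\frac23t^{3/2}|f|_{3/2}^{3/2}-\frac{t^2}2(Rf,f)\Big)
=\frac{|f|_{3/2}^6}{6(Rf,f)^3},
\]
which is \eqref{sharp}. Suppose that equality holds for some $f\neq0$, normalized
by $|f|_{3/2}=S_*^2$. Its Euler--Lagrange equation is $Rf=|f|^{-1/2}f$. So $u=Rf$
solves $Lu=|u|u$ with $|u|_3=S_*$, against Proposition \ref{rigid}.

Finally, for $\lambda\in\sigma(H_0)$ the function $\omega\mapsto(\lambda-\omega)^{-1}$
is strictly increasing on $(-a,a)$. This gives the strict inequality for
$\omega<-a/2$.
\end{proof}

\begin{Rem}
If $V\ge0$ and $|V|_3\le S_*$, then $H_0-V$ has no eigenvalue in $(-a,-a/2]$.
Indeed, for an eigenfunction $u$ and $f=Vu$, Theorem \ref{T3} and H\"older's
inequality would give
$\int V|u|^2=(Rf,f)<S_*^{-1}|V|_3\int V|u|^2$. This bears on the endpoint $p=3$ of
the Keller problem, which is solved in \cite{DGPV} for $V\in L^p$, $p>3$; see also
\cite{GV}. The arXiv version of \cite[Theorem 1.1]{DGPV} includes that endpoint.
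For $p=3$, however, the critical norm is $S_*$, and below it the optimal
eigenvalue does not approach $-a$.
\end{Rem}

\begin{Rem}\label{super}
Let $g(s)=s^{p-2}$ with $p>3$, and allow $\Phi_\vr$ to take the value $-\infty$.
With $p'=p/(p-1)<3/2$, the right side of \eqref{dual} for $f=f_\delta$ is at most
$C\delta^{3-2p'}t^{p'}-\frac14S_*^3t^2$. Letting $\delta\to0$ gives $c_\vr=0$. By
\eqref{energy}, nontrivial solutions in $E\cap L^p$ have positive energy. So there
is no ground state.
\end{Rem}

\section{Proof of the main result}

Both Theorem \ref{T1} and Theorem \ref{T2} have $\ell>-\infty$, which we now
assume. Let $\Lambda$ be given by Lemma \ref{bound} for $\lambda=\gamma_m+1$. We take
$\vr$ so small that this lemma applies and that
$|B_\vr(u)|_\infty\le C\vr^2\le\nu_{\kappa/2}$ whenever $\|u\|\le\Lambda$. A critical
point $u$ of $\Phi_\vr$ with energy at most $\gamma_m+1$ is then a critical point
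of $I_{B,P_\vr}$ for the admissible pair $(B,P_\vr)$, $B=B_\vr(u)$.

\subsection*{Part 1. Existence}

This part rests on two lemmas.

\begin{Lem}\label{noescape}
There are $\vr_0>0$ and $\eta\in(0,1)$ with the following property. Let
$\vr\le\vr_0$, and let $u_n$ be a $(C)_c$-sequence for $\Phi_\vr$ with
$c<\min\{c^*,\gamma_m+\eta\}$ and $\liminf\|u_n\|>0$. Then a subsequence converges
weakly to a critical point $u\ne0$ with $\Phi_\vr(u)\le c$.
\end{Lem}

\begin{Lem}\label{exist}
For all small $\vr$ such that $c_\vr<c^*$, the set of ground states is nonempty
and compact in $W^{1,q}$ for each $q\in[2,\infty)$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{noescape}]
We may assume $\|u_n\|\le\Lambda$. By \eqref{energy}, Lemma \ref{profile} applies
with $B_n=B_\vr(u_n)$, $W_n=P_\vr$ and $\mu=m$. If the points $y_n$ have a bounded
subsequence, then a subsequence of $u_n$ has a weak limit $u\ne0$. It is a
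critical point, and $\Phi_\vr(u)\le c$ by \eqref{energy} and Fatou's lemma.

Otherwise $|y_n|\to\infty$. We then obtain a critical point $v\ne0$ of some
$I_{B,W}$ with
\[
|B|_\infty\le C\vr^2,\qquad W\le P_\infty,\qquad r_0\le\|v\|\le\Lambda,\qquad
I_{B,W}(v)\le\gamma_m+\eta .
\]
Suppose that this happens along sequences $\vr_j\to0$ and $\eta_j\to0$. By Lemma
\ref{level}, $\gamma_m<c^*_{P_\infty}$. So Lemma \ref{profile} applies to the
resulting $v_j$, with $\mu=P_\infty$. It yields a nonzero critical point of some
$I_{0,W}$, where $W\le P_\infty<m$, with energy at most $\gamma_m$. This contradicts
Lemma \ref{half}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
By Lemma \ref{link}(3), $c_\vr<\min\{c^*,\gamma_m+\eta\}$ for the $\vr$ under
consideration. Lemmas \ref{link}(1) and \ref{noescape} give nontrivial critical
points with energy at most $c_\vr+\delta$, for every $\delta>0$. So the infimum
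$E_\vr$ of the energies of nontrivial critical points lies in $[0,c_\vr]$.

Let $u_n$ be nontrivial critical points with $\Phi_\vr(u_n)\to E_\vr$. By Lemma
\ref{bound}, $\|u_n\|\ge r_0$ for large $n$. By Lemma \ref{noescape}, a subsequence
converges weakly and a.e.\ to a ground state $u$. Both terms on the right of
\eqref{energy} are lower semicontinuous, and their sum converges to its value at
$u$. Hence each term converges, and $P_\vr\hG(|u_n|)\to P_\vr\hG(|u|)$ in $L^1$ by
Scheff\'e's lemma. Lemma \ref{reg} now gives a uniform exponential bound. This
implies $B_\vr(u_n)\to B_\vr(u)$ a.e., so the same lemma gives $u_n\to u$ in
$W^{1,q}$. The argument applies in particular to any sequence of ground states.
\end{proof}

\subsection*{Part 2. Concentration}

\begin{Lem}\label{conc}
Assume \eqref{cond}. Let $\vr_n\to0$, let $u_n$ be ground states of $\Phi_{\vr_n}$,
and let $z_n$ be a maximum point of $|u_n|$. Along a subsequence, $\vr_nz_n$
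converges to a point of $\mathscr P$, and $u_n(\cdot+z_n)$ converges in each
$W^{1,q}$ to a ground state of \eqref{limit}. Along the same subsequence, for each
$0<\theta<\kappa$,
\[
|u_n(x)|\le C_\theta\exp(-\theta|x-z_n|)\qquad\text{for all large $n$}.
\]
\end{Lem}

\begin{proof}
By Lemmas \ref{link} and \ref{level},
$\limsup\int P_{\vr_n}\hG(|u_n|)\le\gamma_m<c^*$. Also $r_0\le\|u_n\|\le\Lambda$ and
$|B_{\vr_n}(u_n)|_\infty\to0$. Lemma \ref{profile} gives
$v_n=u_n(\cdot+y_n)\wto v\ne0$, where $v$ is a critical point of some $I_{0,W}$
with energy at most $\gamma_m$.

If $|\vr_ny_n|\to\infty$ along a subsequence, then $W\le P_\infty$, which Lemma
\ref{half} excludes. So we may assume $\vr_ny_n\to y$. Then
$W_n=P_{\vr_n}(\cdot+y_n)\to P(y)$ pointwise. Lemma \ref{half} gives $P(y)=m$ and
$\mathscr T_m(v)=\gamma_m$. By the same lemma no nontrivial solution of
\eqref{limit} has smaller energy, so $v$ is a ground state.

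Now $\limsup\int W_n\hG(|v_n|)\le\gamma_m=\int m\hG(|v|)$, and we may assume
$v_n\to v$ a.e. So $W_n\hG(|v_n|)$ converges in $L^1$. By Lemma \ref{reg}, $v_n\to v$
in each $W^{1,q}$, hence uniformly. Since the Maxwell potentials tend to zero,
the same lemma gives $|v_n(x)|\le C_\theta\exp(-\theta|x|)$ for large $n$, for every
$\theta<\kappa$. As $v\ne0$, the maximum points $z_n-y_n$ of $|v_n|$ are bounded. We
pass to a subsequence on which they converge, and replace $y_n$ by $z_n$.
\end{proof}

\subsection*{Part 3. Exponential decay}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{link}(3) and \ref{level}(2), $c_\vr<c^*$ for small $\vr$. So Lemma
\ref{exist} gives $(i)$ and $(ii)$. Lemma \ref{conc}, with $z_n=x_n/\vr_n$ and
applied to arbitrary subsequences, gives $(iii)$. If $(iv)$ failed for some
$\theta$, there would be $\vr_n\to0$, ground states $u_n$ and maximum points $z_n$
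with
\[
\sup_x|u_n(x)|\exp(\theta|x-z_n|)\ge n .
\]
This contradicts Lemma \ref{conc}.
\end{proof}

\subsection*{Part 4. Sharpness}

\begin{proof}[Proof of Theorem \ref{T2}]
$(a)$ Here $b>0$, and $c_\vr\le c^*$ by Lemma \ref{level}. Suppose that $u\ne0$ is a
critical point with $\Phi_\vr(u)\le c^*$. By Lemmas \ref{bound} and \ref{Gamma},
$B=B_\vr(u)$ satisfies $|B|_\infty\le C\vr^2$. So for small $\vr$ the pair $(B,P_\vr)$
is admissible and
\[
\delta:=-\tfrac a2-\omega-m\ell-|B|_\infty>0 .
\]
Since $G(s)\le\frac b3s^3+\frac\ell2s^2$, we have for all $z\in E$
\[
I_{B,P_\vr}(z)\ge\mathscr T^\circ(z)+\frac\delta2|z|_2^2,\qquad
\mathscr T^\circ(z)=\frac12\big((H_0+\tfrac a2)z,z\big)-\frac{mb}3|z|_3^3 .
\]
Let $z\neq0$ maximize $\mathscr T^\circ$ on $E_u$; it exists by Lemma \ref{link}(2).
By \eqref{gamma1} and homogeneity, $\mathscr T^\circ(z)\ge c^*$. Lemma \ref{half} gives
\[
\Phi_\vr(u)=I_{B,P_\vr}(u)+\Gamma_\vr(u)\ge I_{B,P_\vr}(z)>c^*,
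\]
a contradiction.

$(b)$ Let $v\ne0$ solve $Lv=W|v|v$ with $\inf P\le W\le m$. Put $f=W|v|v$ and
$N=\int W|v|^3$. By Theorem \ref{T3},
\[
N=(Rf,f)<S_*^{-1}|f|_{3/2}^2\le S_*^{-1}m^{2/3}N^{4/3}.
\]
Hence
\begin{equation}\label{above}
I_{0,W}(v)=N/6>c^* .
\end{equation}
Take $W=m$, or $W=P_\vr$ when $Q\equiv0$. Then \eqref{above} and Lemma
\ref{level}(1) prove the two non-existence claims. For the existence claim, move
the given point of $\mathscr P$ to the origin and apply Lemmas \ref{level}(3) and
\ref{exist}.

Finally, let $u_n$ be ground states of $\Phi_{\vr_n}$ with $\vr_n\to0$, and suppose
that $|u_n|_\infty$ is bounded along a subsequence. We have
$r_0\le\|u_n\|\le\Lambda$. If $\sup_y\int_{|x-y|<1}|u_n|^2\to0$, then Lions' lemma and
the $L^\infty$ bound give $|u_n|_3\to0$. The equation then gives $\|u_n\|\to0$,
which is impossible. So Step 2 in the proof of Lemma \ref{profile} applies. It
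yields a critical point $v\neq0$ of some $I_{0,W}$ with energy at most
$\limsup c_{\vr_n}\le c^*$. This contradicts \eqref{above}.
\end{proof}

\end{document}
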